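\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lem}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}
\newtheorem{cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[Theorem]{Definition}
\newtheorem{rem}[Theorem]{Remark}
\newtheorem{exm}[Theorem]{Example}

\newcommand{\sA}{\mathscr{A}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\sZ}{\mathscr{Z}}
\newcommand{\sT}{\mathscr{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\op}{\oplus}
\newcommand{\ep}{\varepsilon}
\newcommand{\Dom}{\operatorname{Dom}}
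\newcommand{\inn}[1]{\langle #1 \rangle}
\newcommand{\UK}{UK^{\mathrm{per}}}

\begin{document}

\title{Unbounded $KK$-Theory without Homotopies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{19K35; 58B34}

\begin{abstract}
It is known that $KK$-theory can be recovered from unbounded Kasparov modules by dividing out stable homotopies, homotopies or bordisms. In this paper, we show that no deformation is needed. Two unbounded Kasparov modules have the same class in $KK$-theory if and only if, after the addition of a common summand, they are unitarily equivalent up to a bounded perturbation. The perturbation can be chosen locally compact and of arbitrarily small norm. For spectral triples over a unital algebra it can be chosen in any Schatten class of exponent $p>1$, but in general not in the trace class. We also replace countable generation of the dense subalgebra by a compactness condition, which holds for the Lipschitz functions on a separable locally compact metric space and for all nuclear Fr\'echet subalgebras. The isomorphism theorems for homotopies and bordisms follow, in this larger generality. The main tool is an Eilenberg swindle along a mass term.
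\end{abstract}

\maketitle

\section{Introduction}

The classes in Kasparov's bivariant $K$-theory \cite{Kas} which arise in geometry are mostly given by differential operators, and the unbounded Kasparov modules of Baaj and Julg \cite{BJ} allow one to work with such operators directly. An unbounded Kasparov module $(X,D)$ from a dense $*$-subalgebra $\sA\subseteq A$ to $B$ determines a class in $KK(A,B)$ through its bounded transform $D(1+D^2)^{-1/2}$. Baaj and Julg proved that all classes are obtained in this way when $\sA$ is countably generated. It then remains to say, in terms of the unbounded operators themselves, when two modules give the same class. This task is left to the reader in \cite[Section~17.11]{Bla}.

Three answers are available. Kaad proved that, for countably generated $\sA$, the classes agree exactly when the modules are homotopic after the addition of spectrally decomposable modules \cite[Theorem~7.1]{Kaa}. Van den Dungen and Mesland showed that homotopies alone suffice, and that one may also use operator homotopies together with degenerate cycles \cite{DM}. They obtained these results as well for a notion of cycle in which no subalgebra is fixed. Recently Deeley, Goffeng and Mesland proved that Hilsum's bordisms \cite{Hil,DGM1} give a third description \cite{DGM2}. Their theorem covers countably generated algebras, Lipschitz functions on Lipschitz manifolds and smooth convolution algebras of a class of \'etale groupoids, and it is stable under operations such as complex interpolation. In each of these answers the two modules are joined by a deformation, in the course of which the operator and its domain may change completely.

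In this paper, we prove that the deformation can be dispensed with. Our main result, Theorem~\ref{t:main}, says that $(X_0,D_0)$ and $(X_1,D_1)$ have the same class if and only if there are an unbounded Kasparov module $(Y,S)$, a unitary isomorphism of correspondences $U\colon X_0\op Y\to X_1\op Y$ and a bounded operator $K$ with
\begin{equation}\label{eq:main}
U(D_0\op S)U^*=(D_1\op S)+K .
\end{equation}
Thus $KK(A,B)$ is the Grothendieck group of unbounded Kasparov modules modulo bounded perturbations. Moreover, $K$ can be chosen locally compact and of arbitrarily small norm. When $A$ is unital it can be chosen compact, and if in addition $B=\cc$ it can be chosen small in any Schatten norm of exponent $p>1$. In this form the result resembles the theorem of Weyl, von Neumann and Kuroda \cite{Kur}. The relation \eqref{eq:main} implies stable homotopy, homotopy and bordism, so the isomorphism theorems for these three relations are consequences, see Corollary~\ref{c:others}. There is no formal implication in the other direction: for a general $\sA$, homotopic modules need not satisfy \eqref{eq:main}.

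We also weaken the hypothesis on $\sA$. We only ask that $\sA$ be a countable union of sets which are relatively compact in the strict topology of the multiplier algebra of $A$. This single condition holds for countably generated algebras, for Lipschitz and H\"older functions on separable locally compact metric spaces, for nuclear Fr\'echet algebras and for the Lipschitz algebras of compact quantum metric spaces. In Section~\ref{s:sharp} we show that the condition cannot be omitted, that $K$ cannot always be of trace class, and that spectrally decomposable summands do not suffice in \eqref{eq:main}.

Let us explain the idea of the proof. Suppose that $G$ is an odd bounded selfadjoint operator which commutes with $A$ in the graded sense, and that the resolvent of $D+tG$ tends locally to zero as $t\to\infty$. We call $G$ a mass term. The infinite direct sum $S=\bigoplus_{n\geq1}(D+nG)$ then has locally compact resolvent, and a shift of the summands identifies $D\op S$ with a bounded perturbation of $S$. The module $(X,D)$ is therefore stably trivial. We find mass terms for the difference of two modules with the same phase, and for the difference of suitable modules with nearby phases. Combined with a lifting theorem and with Kasparov's theorem on operator homotopies, this produces an inverse to the bounded transform.

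Several ingredients have antecedents. In the bounded picture, the description of $KK$-theory by stable compact perturbations is due to Cuntz and Skandalis \cite[Section~3]{CS}, see also \cite[Section~17.10]{Bla}. Masters and Rennie introduced an unbounded version of their cobordism relation and showed that the resulting group surjects onto $KK$-theory \cite{MaR}. The strategy of comparing two modules with a common phase is taken from \cite[Proposition~6.2]{Kaa}. Sending a spectral gap to infinity is the way degenerate cycles are contracted in \cite{DM}, and swindles which move off to infinity in bounded steps are familiar from coarse geometry \cite{HRY}. Our lifting theorem follows the pattern of \cite{BJ,Kuc,MeR}, with cut-off operators built as in Higson's proof of the technical theorem \cite{Hig}.

\subsection{Standing assumptions}
We fix $\zz/2\zz$-graded $C^*$-algebras $A$ and $B$, where $A$ is separable and $B$ is $\sigma$-unital, and a dense graded $*$-subalgebra $\sA\subseteq A$. Conditions on the size of $\sA$ are stated where they are needed. A \emph{correspondence} is a countably generated graded Hilbert $C^*$-module $X$ over $B$ with an even, possibly degenerate, $*$-homomorphism $\pi\colon A\to\bL(X)$, which we mostly omit from the notation. Bounded operators are adjointable, $\bK(X)$ denotes the compact operators, and brackets denote graded commutators. An operator $T\in\bL(X)$ is \emph{locally compact} when $aT$ and $Ta$ are compact for all $a\in A$. \emph{Precompact} means totally bounded in norm.

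\section{Kasparov modules and $KK$-theory}

We begin with the facts about the bounded picture that will be used. Our reference is \cite[Chapters~17 and~18]{Bla}.

\begin{dfn}
A \emph{Kasparov module} $(X,F)$ consists of a correspondence $X$ and an odd operator $F\in\bL(X)$ for which $a(F-F^*)$, $a(F^2-1)$ and $[F,a]$ are compact for all $a\in A$. It is \emph{degenerate} if these operators vanish, and \emph{normalized} if $F$ is a selfadjoint unitary. An \emph{operator homotopy} is a family of Kasparov modules $(X,F_t)$, $t\in[0,1]$, on a fixed correspondence, with $t\mapsto F_t$ continuous in norm.
\end{dfn}

Homotopy classes of Kasparov modules form the abelian group $KK(A,B)$. Changing $F$ by an odd locally compact operator does not affect the class. We rely on the following theorem of Kasparov, see \cite[Section~6, Theorem~1]{Kas} and \cite[Theorem~18.5.3]{Bla}.

\begin{Theorem}\label{t:kas}
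Equality in $KK(A,B)$ is the equivalence relation on Kasparov modules generated by unitary equivalence, operator homotopy and addition of degenerate modules.
\end{Theorem}

We need a canonical way of normalizing. For a correspondence $X$, let $\widetilde X$ be the same Hilbert $C^*$-module with the opposite grading and the zero left action, and put $\widehat X:=X\op\widetilde X$. For a Kasparov module $(X,F)$, let $C$ be the result of applying the function $x\mapsto\max\{-1,\min\{1,x\}\}$ to $H:=(F+F^*)/2$, and put
\[
\widehat F:=\begin{pmatrix}C&(1-C^2)^{1/2}\\(1-C^2)^{1/2}&-C\end{pmatrix}\in\bL(\widehat X).
\]

\begin{lem}\label{l:norm}
The pair $(\widehat X,\widehat F)$ is a normalized Kasparov module with the same class as $(X,F)$. The construction respects direct sums, unitary equivalence, operator homotopy and degeneracy.
\end{lem}

\begin{proof}
The operator $\widehat F$ is an odd selfadjoint unitary. Since $H-F$ and $H^2-1$ are locally compact, so is $f(H)$ for every continuous $f$ with $f(\pm1)=0$. This applies to $C-H$ and to $(1-C^2)^{1/2}$. Hence $\widehat F-(F\op0)$ is locally compact, and the first claim follows because $(\widetilde X,0)$ is degenerate. If $(X,F)$ is degenerate, the same argument shows that $\widehat F-(F\op0)$ is annihilated by $A$ from both sides, so $(\widehat X,\widehat F)$ is degenerate. The remaining claims follow from naturality and norm continuity of the functional calculus.
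\end{proof}

\section{Unbounded Kasparov modules and stable perturbations}

In this section we introduce our equivalence relation. For selfadjoint and regular operators and their functional calculus we refer to \cite[Chapters~9 and~10]{Lan}.

\begin{dfn}
An \emph{unbounded Kasparov module} from $\sA$ to $B$, or simply a \emph{cycle}, consists of a correspondence $X$ and an odd selfadjoint and regular operator $D$ on $X$ such that, for every $a\in\sA$,
\begin{enumerate}
\item $a\Dom(D)\subseteq\Dom(D)$ and $[D,a]$ extends to an operator $d(a)\in\bL(X)$;
\item $a(i+D)^{-1}$ is compact.
\end{enumerate}
\end{dfn}

Condition (2) implies that $f(D)$ is locally compact for all $f\in C_0(\rr)$. By \cite{BJ}, the \emph{bounded transform} $F_D:=D(1+D^2)^{-1/2}$ makes $X$ a Kasparov module. We call a cycle \emph{invertible} if $D$ has an inverse in $\bL(X)$. Its \emph{phase} $F:=D|D|^{-1}$ then differs from $F_D$ by a locally compact operator, so $(X,F)$ is a normalized Kasparov module with the same class as $(X,F_D)$.

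Cycles are added by direct sum. We put $-(X,D):=(X^{\mathrm{op}},-D)$, where $X^{\mathrm{op}}$ is $X$ with the opposite grading and with a homogeneous $a\in A$ acting by $(-1)^{\deg a}\pi(a)$. The \emph{flip}
\[
\Sigma:=\begin{pmatrix}0&1\\1&0\end{pmatrix}\in\bL(X\op X^{\mathrm{op}})
\]
is an odd selfadjoint unitary with $[\Sigma,a]=0$ for all $a\in A$.

If $(X,D)$ is a cycle and $T\in\bL(X)$ is odd and selfadjoint, then $(X,D+T)$ is a cycle, see \cite[Proposition~4.8]{Kaa}. We call it a \emph{bounded perturbation} of $(X,D)$. It is well known that $F_{D+T}-F_D$ is locally compact. Indeed, on $\Dom(D)$ we have
\[
F_D=\frac1{2\pi}\int_0^\infty\lambda^{-1/2}\big((D+i\sqrt{1+\lambda})^{-1}+(D-i\sqrt{1+\lambda})^{-1}\big)\,d\lambda ,
\]
and by the resolvent identity the integrands for $D+T$ and $D$ differ by a locally compact operator of norm at most $2\|T\|\lambda^{-1/2}(1+\lambda)^{-1}$.

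\begin{dfn}
We write $(X_0,D_0)\sim_p(X_1,D_1)$ if there are an even unitary $U\colon X_0\to X_1$ intertwining the left actions and an odd selfadjoint $T\in\bL(X_1)$ such that $UD_0U^*=D_1+T$, with equality of domains. Two cycles $x_0$ and $x_1$ are \emph{stable perturbations} of each other if $x_0+y\sim_px_1+y$ for some cycle $y$.
\end{dfn}

Both relations are equivalence relations and are compatible with direct sums. For the transitivity of the second one, add the two auxiliary cycles.

\begin{dfn}
The commutative monoid of cycles modulo stable perturbations is denoted by $\UK(\sA,B)$, and the class of a cycle $(X,D)$ by $[X,D]$.
\end{dfn}

Since $KK(A,B)$ is a group and bounded perturbations preserve the class of the bounded transform, we obtain a homomorphism
\[
\cF\colon\UK(\sA,B)\to KK(A,B),\qquad[X,D]\mapsto[X,F_D].
\]

\begin{rem}\label{r:comp}
Let $(X,D)$ be a cycle, and let $q\in\bL(X)$ be an even projection which preserves $\Dom(D)$ and has bounded commutator with $D$. Then $D$ differs from $qDq\op(1-q)D(1-q)$ by a bounded operator. Hence $qDq$ is selfadjoint and regular on $qX$, and it has compact resolvent if $q(i+D)^{-1}$ is compact. When $\sA$ contains a unit of $A$ and $q=\pi(1)$, the pair $(qX,qDq)$ is a cycle with unital left action and compact resolvent, and it has the same class in $KK(A,B)$ as $(X,D)$.
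\end{rem}

\section{Mass terms and group structure}

We now describe the mechanism which produces stable perturbations. The subalgebra $\sA$ is arbitrary in this section.

\begin{dfn}
A \emph{mass term} for a cycle $(X,D)$ is an odd selfadjoint operator $G\in\bL(X)$ such that, for all $a\in A$,
\[
[G,a]=0\qquad\text{and}\qquad\lim_{t\to\infty}\|a(i+D+tG)^{-1}\|=0 .
\]
\end{dfn}

\begin{lem}\label{l:sum}
Let $(X,D)$ be a cycle and let $T_0=0,T_1,T_2,\ldots\in\bL(X)$ be odd and selfadjoint. Suppose that
\begin{enumerate}
\item $\sup_j\|[T_j,a]\|<\infty$ for all $a\in\sA$;
\item $\lim_j\|a(i+D+T_j)^{-1}\|=0$ for all $a\in A$;
\item $\sup_j\|T_j-T_{j-1}\|<\infty$.
\end{enumerate}
Then $Y:=\bigoplus_{j\geq1}X$ and $S:=\bigoplus_{j\geq1}(D+T_j)$ form a cycle, and the shift $U\colon X\op Y\to Y$ satisfies
\[
U(D\op S)U^*=S+\bigoplus_{j\geq1}(T_{j-1}-T_j).
\]
\end{lem}

\begin{proof}
The domain of $S$ consists of those $(\xi_j)\in Y$ with $\xi_j\in\Dom(D)$ and $((D+T_j)\xi_j)\in Y$. The operator $S$ is odd, densely defined and symmetric. The contractions $\bigoplus_j(D+T_j\pm i)^{-1}$ are inverses of $S\pm i$, so $S$ is selfadjoint and regular. For $a\in\sA$, the operators $d(a)+[T_j,a]$ are uniformly bounded by (1). Hence $a$ preserves $\Dom(S)$, and $[S,a]$ extends to their direct sum. By (2), the operator $a(i+S)^{-1}$ is a direct sum of compact operators whose norms tend to zero, and it is therefore compact.

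The shift is an even unitary which intertwines the left actions, and it carries $D\op S$ to $\bigoplus_{j\geq1}(D+T_{j-1})$. By (3) this operator has the same domain as $S$, and the formula follows.
\end{proof}

\begin{prop}\label{p:swindle}
A cycle which admits a mass term is zero in $\UK(\sA,B)$.
\end{prop}

\begin{proof}
Lemma~\ref{l:sum} with $T_j=jG$ gives $(X,D)+(Y,S)\sim_p(Y,S)$.
\end{proof}

We give two criteria for the existence of mass terms. In the first one, the unitary $V$ is not required to commute with $A$ or to preserve $\Dom(D)$.

\begin{lem}\label{l:conj}
Let $(X,D)$ and $(X,D')$ be cycles with $D'=VDV^*+T$, where $V\in\bL(X)$ is an even unitary with $\|V-1\|<1$ and $T\in\bL(X)$ is odd and selfadjoint. Then $\Sigma$ is a mass term for $(X,D)-(X,D')$.
\end{lem}

\begin{proof}
Put $E_t:=(D\op(-D'))+t\Sigma$ and $L_t:=(D\op(-D))+t\Sigma$. Then
\[
(1\op V)^*E_t(1\op V)=L_t+t\begin{pmatrix}0&V-1\\V^*-1&0\end{pmatrix}-\begin{pmatrix}0&0\\0&V^*TV\end{pmatrix}.
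\]
Since $\Sigma$ anticommutes with $L_0$, we have $\inn{L_t\xi,L_t\xi}=\inn{L_0\xi,L_0\xi}+t^2\inn{\xi,\xi}$ for $\xi\in\Dom(L_0)$. Consequently
\[
\|(i+E_t)\xi\|\geq\|E_t\xi\|\geq\big(t(1-\|V-1\|)-\|T\|\big)\|\xi\|,\qquad\xi\in\Dom(E_t),
\]
and $\|(i+E_t)^{-1}\|\to0$.
\end{proof}

Taking $V=1$ and $T=0$ and applying Proposition~\ref{p:swindle}, we obtain:

\begin{Theorem}\label{t:group}
The monoid $\UK(\sA,B)$ is an abelian group, and the inverse of $[X,D]$ is the class of $-(X,D)$.
\end{Theorem}

The second criterion is a positivity condition in the spirit of \cite[Lemma~11]{Ska}.

\begin{lem}\label{l:pos}
Let $(X,D)$ be an invertible cycle with phase $F$. Let $G\in\bL(X)$ be an odd selfadjoint unitary such that $[G,a]=0$ for all $a\in A$ and $FG+GF\geq0$. Then $G$ is a mass term for $(X,D)$.
\end{lem}

\begin{proof}
For $t>0$ put $R_t:=(i+D+tG)^{-1}$. This is a contraction with image $\Dom(D)$. Let $\eta\in X$ and $\xi:=R_t\eta$. Substituting $\eta=(i+D+tG)\xi$, we find
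\[
\inn{F\xi,\eta}+\inn{\eta,F\xi}=2\inn{\xi,|D|\xi}+t\inn{\xi,(FG+GF)\xi}\geq2\inn{\xi,|D|\xi}.
\]
It follows that
\begin{equation}\label{eq:energy}
\big\||D|^{1/2}R_t\eta\big\|\leq\|\eta\|.
\end{equation}

Next we show that $\|cR_t\|\to0$ for every $c\in\bK(X)$. The resolvent identity gives
\[
t(i+D)^{-1}GR_t=(i+D)^{-1}-R_t ,
\]
so the assertion holds for $c\in\bK(X)(i+D)^{-1}G$. This subspace is dense in $\bK(X)$, because the adjoint of $(i+D)^{-1}G$ has dense image. As $\|R_t\|\leq1$, the assertion holds for all $c$.

Now let $a\in A$ and $r>0$, and choose $\chi\in C_c(\rr)$ with $0\leq\chi\leq1$ and $\chi=1$ on $[-r,r]$. The operator $a\chi(D)$ is compact, so $\|a\chi(D)R_t\|\to0$. By \eqref{eq:energy} we have $\|(1-\chi(D))R_t\|\leq r^{-1/2}$. Hence $\limsup_t\|aR_t\|\leq\|a\|r^{-1/2}$, and $r$ is arbitrary.
\end{proof}

\begin{prop}\label{p:phase}
Let $(X,D)$ be an invertible cycle with phase $F$.
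\begin{enumerate}
\item If $(X,D')$ is an invertible cycle with the same phase, then $[X,D]=[X,D']$.
\item If $(X,F)$ is degenerate, then $[X,D]=0$.
\end{enumerate}
\end{prop}

\begin{proof}
In (1), the phase $F\op(-F)$ of $(X,D)-(X,D')$ anticommutes with $\Sigma$, so Lemma~\ref{l:pos} applies with $G=\Sigma$. In (2), it applies with $G=F$. Now use Proposition~\ref{p:swindle} and Theorem~\ref{t:group}.
\end{proof}

\section{Precompactness and lifting}

To make use of Proposition~\ref{p:phase} we need cycles with a prescribed phase. This is where a condition on $\sA$ enters.

\begin{dfn}
A bounded set $\sS\subseteq A$ is \emph{locally precompact} if $a\sS$ and $\sS a$ are precompact for every $a\in A$. We say that $\sA$ is \emph{locally $\sigma$-precompact} if it is a countable union of locally precompact sets, and \emph{$\sigma$-precompact} if it is a countable union of precompact sets.
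\end{dfn}

The locally precompact sets are exactly those subsets of $A$ which are relatively compact in the strict topology of the multiplier algebra. The second condition on $\sA$ implies the first, and the two agree when $A$ is unital. Under either condition we fix an increasing sequence $\sS_1\subseteq\sS_2\subseteq\cdots$ of sets of the corresponding kind, whose union is the set of homogeneous elements of $\sA$.

\begin{exm}\label{e:exm}
(1) If $\sA$ is generated by a countable union of precompact sets, then it is $\sigma$-precompact, since finite sums, products, adjoints and bounded scalar multiples of precompact sets are precompact. This includes all countably generated algebras.

(2) Let $M$ be a separable locally compact metric space and $A=C_0(M)$. By the Arzel\`a--Ascoli theorem, the algebra of all Lipschitz functions in $A$ is locally $\sigma$-precompact. The same holds for H\"older functions, and for all dense $*$-subalgebras of these algebras.

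(3) Suppose that $\sA$ is a locally convex algebra in which some neighbourhood of zero is precompact in $A$. Then $\sA$ is $\sigma$-precompact. This covers Banach algebras with compact inclusion. It also covers nuclear Fr\'echet algebras with continuous inclusion, such as the smooth noncommutative tori, because a continuous linear map from a nuclear space to a Banach space is compact.

(4) Suppose that $\sA$ is the domain of a Lip-norm $L$ on a unital $C^*$-algebra. The sets $\{a:\|a\|\leq n,\ L(a)\leq n\}$ are precompact by \cite{Rie}, so $\sA$ is $\sigma$-precompact.
\end{exm}

For $m\in\nn$ define $g_m\colon[0,\infty)\to[0,1]$ by $g_m(x):=\min\{1,\max\{0,2mx-1\}\}$. Thus $g_m$ vanishes near $0$ and equals $1$ on $[1/m,\infty)$. If $h$ is strictly positive in a $C^*$-algebra, then $(g_m(h))$ is an increasing approximate identity. We quote the basic result on quasicentral approximate identities, see \cite[Section~1]{Arv} and \cite{AP}.

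\begin{lem}\label{l:qc}
Let $J$ be a closed ideal in a $C^*$-algebra $M$, and let $(b_m)$ be an increasing approximate identity for $J$. For every finite set $\sT\subseteq M$, every $n\in\nn$ and every $\delta>0$, there is a convex combination $b$ of the elements $b_m$, $m\geq n$, with $\|bT-Tb\|<\delta$ for all $T\in\sT$.
\end{lem}

\begin{lem}\label{l:cut}
Let $X$ be a correspondence and let $\delta>0$. Let $\sS\subseteq A$ be a locally precompact set of homogeneous elements, $\sC\subseteq\bL(X)$ a precompact set of locally compact operators, and $\sZ\subseteq\bL(X)$ a finite set of homogeneous operators with $[z,a]\in\bK(X)$ for all $z\in\sZ$ and $a\in A$. Then there is an even locally compact operator $u$ with $0\leq u\leq1$ such that
\begin{equation}\label{eq:cut}
\|(1-u)c\|,\quad\|[u,z]\|,\quad\|(1-u)[z,s]\|,\quad\|[u,s]\|\ \leq\ \delta
\end{equation}
for all $c\in\sC$, $z\in\sZ$ and $s\in\sS$. If $\sS$ is precompact and $\sC\subseteq\bK(X)$, then $u$ can be chosen compact, and of finite rank when moreover $B=\cc$.
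\end{lem}

\begin{proof}
Choose an even strictly positive element $h\in\bK(X)$. We may assume that $h\in\sC$. By Lemma~\ref{l:qc} there are convex combinations $v_m$ of the operators $g_l(h)$, $l\geq m$, such that $[v_m,T]\to0$ for all $T$ in the separable $C^*$-algebra generated by $\pi(A)$ and $\sZ$. These operators form an approximate identity for $\bK(X)$, and both limit relations hold uniformly on precompact sets. Under the hypotheses of the last sentence of the lemma we may therefore take $u=v_m$ for large $m$. This operator has finite rank when $B=\cc$.

In general, we first construct a partition of unity in $A$. Let $J\subseteq\ell^\infty(\sS,A)$ be the $C^*$-algebra of functions with precompact image, and let $\iota\in\ell^\infty(\sS,A)$ be the inclusion map. Since $\sS$ is locally precompact, $J$ is an ideal in $C^*(J,\iota)$. If $a_0\in A$ is even and strictly positive, the constant functions $g_m(a_0)$ form an approximate identity for $J$. We apply Lemma~\ref{l:qc} repeatedly to $\sT=\{\iota\}$, using successive disjoint blocks of indices. This gives an even approximate identity $0=e_0\leq e_1\leq\cdots$ for $A$ with $\|[e_j,s]\|\leq2^{-j-3}\delta$ for all $s\in\sS$. The elements $\rho_j:=(e_j-e_{j-1})^{1/2}$, $j\geq1$, then satisfy
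\[
\sup_{s\in\sS}\|[\rho_j^2,s]\|\leq3\cdot2^{-j-3}\delta<2^{-j}\delta .
\]

Fix $j$, and write $\rho=\rho_j$, $v=v_m$ and $w=\rho(1-v)\rho$. We have the identities
\begin{align*}
wc&=\rho(1-v)(\rho c),\\
[w,z]&=\rho(1-v)[\rho,z]-\rho[v,z]\rho+[\rho,z](1-v)\rho,\\
w[z,s]&=\rho(1-v)\big([z,\rho s]-[z,\rho]s\big),\\
[w,s]-(1-v)[\rho^2,s]&=[v,\rho]\rho s-[v,s\rho]\rho .
\end{align*}
The sets $\rho\,\sC$ and $[z,\rho\sS]$ are precompact in $\bK(X)$, the set $\sS\rho$ is precompact in $A$, and $\sS$ is bounded. Hence all four right hand sides tend to zero as $m\to\infty$, uniformly in $c$, $z$ and $s$. We may thus choose $m=m(j)$ such that $w_j:=\rho_j(1-v_{m(j)})\rho_j$ satisfies
\[
\|w_jc\|,\quad\|[w_j,z]\|,\quad\|w_j[z,s]\|,\quad\|[w_j,s]\|\ \leq\ 2^{-j}\delta .
\]

The partial sums of $\sum_jw_j$ lie between $0$ and $1$, and $\sum_j\|w_jh\|<\infty$. The series therefore converges strictly, and $u:=1-\sum_jw_j$ is an even positive contraction satisfying \eqref{eq:cut}. Finally, for each $N$ we have
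\[
u=\sum_{j\leq N}\rho_jv_{m(j)}\rho_j+r_N,\qquad r_N:=1-e_N-\sum_{j>N}w_j .
\]
The first sum is compact, and $0\leq r_N\leq1-e_N$. For $a\in A$ this gives $\|ar_N\|^2\leq\|a(1-e_N)a^*\|\to0$. So $u$ is locally compact.
\end{proof}

\begin{prop}\label{p:lift}
Suppose that $\sA$ is locally $\sigma$-precompact. Let $(X,F)$ be a normalized Kasparov module, and let $V\in\bL(X)$ be an even unitary with $[V,a]\in\bK(X)$ for all $a\in A$. Then there is an invertible cycle $(X,D)$ with phase $F$ such that $(X,VDV^*)$ is also a cycle.
\end{prop}

\begin{proof}
Put $\sT_n:=\pi(\sS_n)\cup V^*\pi(\sS_n)V$, and let $h\in\bK(X)$ be strictly positive. We first construct even, locally compact, positive contractions $u_n$ which commute with $F$ and satisfy
\begin{align}
\|(1-u_n)c\|&\leq2^{-n}&&\text{for }c\in\{h,u_1,\ldots,u_{n-1}\},\label{eq:au}\\
\|[u_n,T]\|+\|(1-u_n)[F,T]\|&\leq2^{-n-1}&&\text{for }T\in\sT_n .\label{eq:est}
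\end{align}
Given $u_1,\ldots,u_{n-1}$, apply Lemma~\ref{l:cut} with $\sS=\sS_n$, $\sC=\{h,u_1,\ldots,u_{n-1}\}$ and $\sZ=\{F,V,VFV^*\}$ to obtain $u$. Notice that
\[
[F,V^*sV]=V^*[VFV^*,s]V,\qquad\|[u,V^*]\|=\|[u,V]\|\leq\delta .
\]
Hence the left hand sides of \eqref{eq:au} and \eqref{eq:est}, with $u$ in place of $u_n$, are bounded by $\delta$ times a constant depending only on $\sS_n$. The operator $u_n:=(u+FuF)/2$ is locally compact, commutes with $F$ and lies within $\delta$ of $u$. For small $\delta$ it has the required properties.

We next replace the $u_n$ by functions of a single operator. The $C^*$-algebra $J$ generated by the $u_n$ consists of even locally compact operators commuting with $F$. By \eqref{eq:au}, the sequence $(u_n)$ is an approximate identity for $J$ and converges strongly to $1$ on $X$. Thus $k:=\sum_n2^{-n}u_n$ is strictly positive in $J$ and has dense image in $X$. Every state on $J$ tends to $1$ along both $(u_m)$ and $(g_m(k))$, so $u_m-g_m(k)\to0$ weakly in $J$. By Mazur's theorem, there are convex combinations of the elements $u_m-g_m(k)$, $m\geq n$, of arbitrarily small norm. Since $\sT_n$ is bounded and contained in $\sT_m$ for $m\geq n$, the estimate \eqref{eq:est} yields a convex combination $f_n$ of the functions $g_m$, $m\geq n$, such that
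\begin{equation}\label{eq:fn}
\|[f_n(k),T]\|+\|(1-f_n(k))[F,T]\|\leq2^{-n}\qquad\text{for }T\in\sT_n .
\end{equation}

Put $\varphi_N:=1+\sum_{n\leq N}(1-f_n)$. As $f_n=1$ on $[1/n,\infty)$ and $f_n(0)=0$, the limit $\varphi:=\lim_N\varphi_N$ is continuous on $(0,\infty)$ and tends to infinity at $0$. So $\psi:=1/\varphi$ extends continuously to $[0,\infty)$ and vanishes only at $0$. The operator $Q:=F\psi(k)$ is odd, selfadjoint and locally compact, and it has dense image. Its inverse $D:=Q^{-1}$ is selfadjoint and regular, with $|D|=\psi(k)^{-1}$ and with phase $F$. Since $Q$ and $VQV^*$ are locally compact, both $D$ and $VDV^*$ satisfy the resolvent condition.

It remains to show that each $T\in\bigcup_n\sT_n$ preserves $\Dom(D)$ and has bounded commutator with $D$. Put $D_N:=\varphi_N(k)F$. By \eqref{eq:fn}, the operators
\[
[D_N,T]=\varphi_N(k)[F,T]+(-1)^{\deg T}[\varphi_N(k),T]F
\]
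converge in norm to some $T'\in\bL(X)$. The contractions $QD_N=D_NQ=(\varphi_N\psi)(k)$ converge strongly to $1$, because $\varphi_N\psi=1$ on $[1/N,\infty)$ and $k$ has dense image. Taking the strong limit of $Q[D_N,T]Q$, we obtain
\[
TQ=Q\big((-1)^{\deg T}T+T'Q\big).
\]
Thus $T$ preserves $\Dom(D)=QX$, and $[D,T]=T'$ on this domain.
\end{proof}

\section{Compact perturbations}

We shall now see that, stably, a bounded perturbation can be traded for a small and locally compact one. We treat three cases at once, each with its own class $\cI$ of operators and its own norm $\|\cdot\|_\cI$:
\begin{itemize}
\item[(a)] $\sA$ is locally $\sigma$-precompact, and $\cI$ is the class of locally compact operators with the operator norm;
\item[(b)] $\sA$ is $\sigma$-precompact, and $\cI$ is the class of compact operators with the operator norm;
\item[(c)] $\sA$ is $\sigma$-precompact, $B=\cc$, and $\cI$ is the Schatten class of a fixed exponent $p\in(1,\infty)$ with its usual norm.
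\end{itemize}
We write $x_0\approx_\ep x_1$ if $x_0\sim_px_1$ by means of a perturbation $K\in\cI$ with $\|K\|_\cI<\ep$. This relation is symmetric and is preserved when a cycle is added to both sides. Moreover, $x_0\approx_\ep x_1\approx_{\ep'}x_2$ implies $x_0\approx_{\ep+\ep'}x_2$.

\begin{lem}\label{l:small}
Suppose that the cycle $x=(X,D)$ admits a mass term. In each of the three cases, and for every $\ep>0$, there is a cycle $y$ with $x+y\approx_\ep y$.
\end{lem}

\begin{proof}
Let $G$ be a mass term, put $R_t:=(i+D+tG)^{-1}$, and let $a_0\in A$ be strictly positive. For each $n\geq1$, the set $\{a_0R_t:0\leq t\leq n+1\}$ is compact in $\bK(X)$. For $0\leq u\leq1$ and any $c\in\bL(X)$ we have
\[
\|c(G-uGu)\|\leq2\|G\|\,\|(1-u)c^*\|+\|(1-u)Gc^*\| .
\]
By Lemma~\ref{l:cut} we may therefore choose even positive contractions $u_n\in\cI$ such that the odd selfadjoint operators $K_n:=nu_nGu_n\in\cI$ satisfy
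\[
\|a_0R_t(K_n-nG)\|\leq1/n\quad\text{for }0\leq t\leq n+1,\qquad\|[u_n,s]\|\leq1/n\quad\text{for }s\in\sS_n .
\]
Put $K_0:=0$, and define $K_t$ for all $t\geq0$ by linear interpolation between consecutive integers.

For $s\in\sS_n$ we have $[K_n,s]=nu_nG[u_n,s]+(-1)^{\deg s}n[u_n,s]Gu_n$, which has norm at most $2\|G\|$. Hence $\sup_t\|[K_t,a]\|<\infty$ for every $a\in\sA$. For $t\in[n,n+1]$ with $n\geq1$, the operator $K_t-tG$ is a convex combination of $K_n-nG$ and $K_{n+1}-(n+1)G$. The resolvent identity then gives
\[
\|a_0(i+D+K_t)^{-1}\|\leq\|a_0R_t\|+\|a_0R_t(K_t-tG)\|\leq\|a_0R_t\|+1/n .
\]
As $Aa_0$ is dense in $A$, we conclude that $\|a(i+D+K_t)^{-1}\|\to0$ for all $a\in A$.

Divide each interval $[n,n+1]$, $n\geq0$, into $m_n$ equal parts, and let $0=t_0<t_1<\cdots$ be the division points. The operator
\[
K:=\bigoplus_{j\geq1}(K_{t_{j-1}}-K_{t_j})
\]
consists of $m_n$ copies of $(K_n-K_{n+1})/m_n$ for each $n$. In cases (a) and (b), choose $m_n$ so large that $\|K_n-K_{n+1}\|/m_n<\ep/(n+2)$. In case (c), use that $p>1$ to choose the $m_n$ such that
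\[
\|K\|_p^p=\sum_nm_n^{1-p}\|K_n-K_{n+1}\|_p^p<\ep^p .
\]
In all cases $K\in\cI$ and $\|K\|_\cI<\ep$. The result now follows from Lemma~\ref{l:sum} with $T_j=K_{t_j}$.
\end{proof}

\begin{prop}\label{p:small}
Suppose that $x_0$ and $x_1$ are stable perturbations of each other. In each of the three cases, and for every $\ep>0$, there is a cycle $y$ with $x_0+y\approx_\ep x_1+y$.
\end{prop}

\begin{proof}
After adding a common summand and applying a unitary equivalence, we may assume that $x_0$ is a bounded perturbation of $x_1$. By Lemma~\ref{l:conj}, both $x_0-x_1$ and $x_1-x_1$ admit mass terms. Lemma~\ref{l:small} provides cycles $y_0$ and $y_1$ with $x_i-x_1+y_i\approx_{\ep/2}y_i$ for $i=0,1$. For $y:=-x_1+y_0+y_1$ we obtain
\[
x_0+y\approx_{\ep/2}y_0+y_1\approx_{\ep/2}x_1+y .\qedhere
\]
\end{proof}

\section{Bijectivity of the bounded transform}

All the ingredients of our main theorem are now in place.

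\begin{Theorem}\label{t:main}
Let $A$ be a separable and $B$ a $\sigma$-unital $\zz/2\zz$-graded $C^*$-algebra, and let $\sA\subseteq A$ be a locally $\sigma$-precompact dense graded $*$-subalgebra. Then the bounded transform
\[
\cF\colon\UK(\sA,B)\to KK(A,B)
\]
is an isomorphism of abelian groups.

Moreover, suppose that $(X_0,D_0)$ and $(X_1,D_1)$ are unbounded Kasparov modules from $\sA$ to $B$ with the same class in $KK(A,B)$, and let $\ep>0$. Then there are an unbounded Kasparov module $(Y,S)$ from $\sA$ to $B$, an even unitary isomorphism of correspondences $U\colon X_0\op Y\to X_1\op Y$ and an odd selfadjoint locally compact operator $K$ such that
\[
U(D_0\op S)U^*=(D_1\op S)+K\qquad\text{and}\qquad\|K\|<\ep .
\]
If $\sA$ is $\sigma$-precompact, then $K$ can be chosen compact. If in addition $B=\cc$ and $p\in(1,\infty)$ is given, then $K$ can be chosen with Schatten norm $\|K\|_p<\ep$.
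\end{Theorem}

\begin{proof}
In view of Theorem~\ref{t:group} and Proposition~\ref{p:small}, it suffices to construct an inverse of $\cF$. Let $(X,F)$ be a Kasparov module. By Proposition~\ref{p:lift} there is an invertible cycle $(\widehat X,E)$ with phase $\widehat F$, and we put
\[
\Lambda(X,F):=[\widehat X,E]\in\UK(\sA,B).
\]
By Proposition~\ref{p:phase}(1), this class does not depend on the choice of $E$. It follows that $\Lambda$ is additive and invariant under unitary equivalence. It vanishes on degenerate modules by Lemma~\ref{l:norm} and Proposition~\ref{p:phase}(2).

We claim that $\Lambda$ is invariant under operator homotopy. By Lemma~\ref{l:norm} and a subdivision of the interval, it is enough to compare Kasparov modules $(X,F_0)$ and $(X,F_1)$ with $\|\widehat F_0-\widehat F_1\|<1$. The even unitary $W:=\widehat F_1\widehat F_0$ commutes with $A$ modulo compact operators and satisfies $\|W-1\|<1$. Its principal square root $V$ has the same two properties. From $\widehat F_0W\widehat F_0=W^*$ we get $\widehat F_0V\widehat F_0=V^*$, and therefore
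\[
V\widehat F_0V^*=V^2\widehat F_0=\widehat F_1 .
\]
Proposition~\ref{p:lift} gives invertible cycles $(\widehat X,E)$ and $(\widehat X,VEV^*)$ with phases $\widehat F_0$ and $\widehat F_1$. Their difference admits a mass term by Lemma~\ref{l:conj}. Hence $\Lambda(X,F_0)=\Lambda(X,F_1)$ by Proposition~\ref{p:swindle}, and the claim is proved.

By Theorem~\ref{t:kas}, we now have a homomorphism $\Lambda\colon KK(A,B)\to\UK(\sA,B)$. An invertible cycle has the same class in $KK$-theory as its phase, so $\cF\circ\Lambda$ is the identity by Lemma~\ref{l:norm}.

Conversely, let $(X,D)$ be a cycle. The pair $(\widetilde X,-D)$ is a cycle with mass term $0$, since its left action vanishes. The operator
\[
E:=\begin{pmatrix}D&1\\1&-D\end{pmatrix}
\]
on $\widehat X$ defines a bounded perturbation of $(X,D)+(\widetilde X,-D)$, so $[\widehat X,E]=[X,D]$. We have $E^2=(1+D^2)\op(1+D^2)$ and $(1-F_D^2)^{1/2}=(1+D^2)^{-1/2}$. Thus $E$ is invertible with phase $\widehat{F_D}$, and $\Lambda(X,F_D)=[\widehat X,E]=[X,D]$. So $\Lambda\circ\cF$ is the identity as well.
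\end{proof}

\begin{rem}\label{r:unital}
Suppose that $\sA$ contains a unit of $A$ and that it acts as the identity on $X_0$ and $X_1$. Since $U$ intertwines the left actions, we may compress the identity in Theorem~\ref{t:main} by $\pi(1)$, see Remark~\ref{r:comp}. The summand $(Y,S)$ can therefore be chosen with unital left action and compact resolvent. For $B=\cc$ we find in particular that two unital even spectral triples over a $\sigma$-precompact algebra have the same $K$-homology class if and only if they stably differ by a Hilbert--Schmidt operator of arbitrarily small norm.
\end{rem}

We turn to the relations considered earlier. A \emph{homotopy} is a cycle from $\sA$ to $C([0,1],B)$. Homotopy is an equivalence relation $\sim_h$ which is compatible with sums, and bounded perturbations are homotopic \cite[Propositions~4.7 and~4.8]{Kaa}. A cycle $(X,D)$ is \emph{spectrally decomposable} if $D$ commutes with an odd selfadjoint unitary $G$ such that $DG\geq0$ and $[G,a]=0$ for all $a\in A$. In this case $F_D-G$ is locally compact, so the class in $KK(A,B)$ is zero \cite[Lemma~4.2]{Kaa}. \emph{Stable homotopy} is homotopy after the addition of such cycles, and the set of stable homotopy classes is denoted by $UK^{\mathrm{top}}(\sA,B)$. None of the proofs just cited uses countable generation of $\sA$.

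For trivially graded $A$ and $B$, the bordism classes of even and odd cycles form a graded abelian group $\Omega_*(\sA,B)$ on which the bounded transform is well defined \cite{Hil,DGM1}. Bounded perturbations do not change the bordism class \cite[Corollary~6.5]{DGM2}.

\begin{cor}\label{c:others}
Suppose that $\sA$ is locally $\sigma$-precompact. Then the bounded transform identifies both $UK^{\mathrm{top}}(\sA,B)$ and the set of homotopy classes of cycles with $KK(A,B)$. For trivially graded $A$ and $B$, it also gives an isomorphism $\Omega_*(\sA,B)\cong KK_*(A,B)$.
\end{cor}

\begin{proof}
Let $G$ be a mass term for a cycle $(X,D)$. Regard $C_0([0,\infty),X)$ as a correspondence from $A$ to $C([0,\infty],B)$, and let $E$ act on it by $D+tG$ in the fibre at $t$, with maximal domain. The resolvents of $E$ are given by the bounded and norm continuous functions $(D+tG\pm i)^{-1}$, so $E$ is selfadjoint and regular. The commutator with $a\in\sA$ is the constant function $d(a)$, and $a(i+E)^{-1}$ lies in $C_0([0,\infty),\bK(X))$. Hence $E$ is a homotopy from $(X,D)$ to zero.

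By Lemma~\ref{l:conj} we thus have $y-y\sim_h0$ for every cycle $y$. If $x_0+y\sim_px_1+y$, it follows that
\[
x_0\sim_hx_0+y-y\sim_hx_1+y-y\sim_hx_1 .
\]
Likewise, $x_0$ and $x_1$ are bordant in the trivially graded case, since $\Omega_0(\sA,B)$ is a group. So each of the three quotients receives a surjection from $\UK(\sA,B)$, and its composite with the bounded transform is the bijection $\cF$. This proves the result in degree zero. Odd cycles correspond to cycles from $\sA$ to $B\widehat\otimes\cc_1$, where $\cc_1$ is the first Clifford algebra, so the same argument applies in degree one.
\end{proof}

\section{Optimality}\label{s:sharp}

We end by examining how far Theorem~\ref{t:main} can be pushed. Throughout this section $B=\cc$ and $A$ is trivially graded. We start with the equivalence relation.

\begin{prop}
\begin{enumerate}
\item Theorem~\ref{t:main} fails for $p=1$, already when $\sA=A=\cc$. In particular, $K$ cannot in general be chosen equal to zero.
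\item Let $\sA\subseteq C([0,1])$ be the polynomials. For $i=0,1$, let $x_i$ be the cycle $(\cc,0)$, where $\cc$ is even and carries the left action given by evaluation at $i$. Then $x_0$ and $x_1$ are homotopic, but there are no spectrally decomposable cycles $y_0,y_1$ with $x_0+y_0\sim_px_1+y_1$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) The unital cycle $(\cc\op\cc,0)$, with one even and one odd summand, has class zero. Suppose that $U(0\op S)U^*=S+K$ with $K$ of trace class. After compressing by $\pi(1)$ we may assume that $S$ has compact resolvent. Choose $f\in C_c^\infty(\rr)$ with $f(0)=1$. For every $r>0$ we then have
\[
\operatorname{Tr}f\big((S+K)/r\big)-\operatorname{Tr}f(S/r)=2 .
\]
Duhamel's formula gives $\|e^{i\tau(S+K)}-e^{i\tau S}\|_1\leq|\tau|\,\|K\|_1$ for $\tau\in\rr$. By Fourier inversion, the left hand side above is therefore $O(1/r)$ as $r\to\infty$, a contradiction.

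(2) The pair $(C([0,1]),0)$ is a homotopy from $x_0$ to $x_1$. Suppose that $x_0+y_0\sim_px_1+y_1$, and let $G_i$ be the selfadjoint unitary that decomposes $y_i$. Identify the two underlying correspondences with a single Hilbert space $H$, and put $F_i:=0\op G_i$. Each $F_i$ commutes with $A$ and differs from the bounded transform of $x_i+y_i$ by a locally compact operator. Hence $F_0-F_1$ is locally compact. Let $q\leq\pi(1)$ be the spectral projection of the representation $\pi$ for the point $0$. It is even and commutes with $F_0$ and $F_1$, and the restrictions of these operators to $qH$ differ by a compact operator. But these restrictions are odd selfadjoint Fredholm operators with graded indices $1$ and $0$, which is impossible.
\end{proof}

We continue with the condition on $\sA$. It is known that the bounded transform on bordism groups can fail to be injective or surjective \cite{DGM2}. The next example shows that, without a condition on $\sA$, stable perturbation is strictly finer than homotopy.

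\begin{prop}
For $\sA=A=C([0,1])$, the homotopic cycles $x_0$ and $x_1$ above are not stable perturbations of each other.
\end{prop}

\begin{proof}
Let $(H,D)$ be a cycle for $\sA=A$. By the closed graph theorem, the map $a\mapsto d(a)$ is bounded. The spectral projection $q$ for the point $0$ is the strong limit of a bounded sequence in $\pi(A)$. It therefore preserves $\Dom(D)$ and has bounded commutator with $D$. By Remark~\ref{r:comp}, the operator $qDq$ has compact resolvent on $qH$. Its graded index is additive and invariant under $\sim_p$, and it takes the values $1$ and $0$ on $x_0$ and $x_1$.
\end{proof}

Finally, we determine the number of generators at which the theorem breaks down. The \emph{bounding number} $\mathfrak b$ is the least cardinality of a family of functions $\nn\to\nn$ for which no single function eventually dominates every member. It is uncountable, and it is consistently larger than $\aleph_1$, see \cite{Bls}.

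\begin{prop}
If $\sA$ is generated by fewer than $\mathfrak b$ elements, then it is $\sigma$-precompact. On the other hand, the $C^*$-algebra $A=C(\nn\cup\{\infty\})$ has a dense $*$-subalgebra with $\mathfrak b$ generators such that some class in $KK(A,\cc)$ is not represented by any cycle.
\end{prop}

\begin{proof}
Let $(b_n)$ be a dense sequence in the separable algebra $A$. To a generator $x$ we associate the function $l\mapsto\min\{n:\|x-b_n\|<1/l\}$. If there are fewer than $\mathfrak b$ generators, all these functions are eventually dominated by one function $\nu$. Each generator then lies in one of the precompact sets
\[
\big\{x\in A:\operatorname{dist}(x,\{b_1,\ldots,b_{\nu(l)}\})<1/l\text{ for all }l\geq m\big\},\qquad m\in\nn ,
\]
and the first claim follows from Example~\ref{e:exm}(1).

For the second claim, let $q_m\in A$ be the indicator function of $\{1,\ldots,m\}$. Choose a family $\mathcal N$ of strictly increasing functions $\nn\to\nn$, of cardinality $\mathfrak b$, which is not eventually dominated by any function. Let $\sA$ be generated by $1$, the $q_m$ and the elements
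\[
a_\nu:=\sum_{n\geq1}2^{-n}q_{\nu(n)},\qquad\nu\in\mathcal N .
\]
Let $a\in A$ act on $\ell^2(\nn)\op\ell^2(\nn)$ by multiplication on the even summand and by the scalar $a(\infty)$ on the odd one. Together with the operator interchanging the summands, this is a Kasparov module whose index pairing with $q_m$ equals $m$.

Suppose that its class is represented by a cycle $(H,D)$. By Remark~\ref{r:comp} we may assume that $D$ has compact resolvent. Let $N(r)$ be the number of eigenvalues of $D$ in $[-r,r]$, counted with multiplicity. The operator $q_mDq_m$ on $q_mH$ has graded index $m$. Every $\xi$ in its kernel satisfies $D\xi=(1-q_m)d(q_m)\xi$, so the min-max principle gives
\[
m\leq\dim\ker(q_mDq_m)\leq N(\|d(q_m)\|).
\]
Choose a smooth function $\chi$ which is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Then $q_{\nu(n)}=\chi(2^na_\nu)$. Writing $\chi'$ as a Fourier integral and using that $\|[D,e^{i\tau b}]\|\leq|\tau|\,\|d(b)\|$ for selfadjoint $b\in\sA$, we obtain $\|d(q_{\nu(n)})\|\leq C2^n\|d(a_\nu)\|$, where $C$ depends only on $\chi$. Hence every $\nu\in\mathcal N$ satisfies $\nu(n)\leq N(3^n)$ for all large $n$. This contradicts the choice of $\mathcal N$.
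\end{proof}

\end{document}
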